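\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[A Short Proof of Stern's Theorem]{A Short Proof of Stern's Theorem on $p$-Harmonic Maps to $S^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stern proved that if the measures $(2-p)|du_p|^pdv_g$ associated with stationary $p$-harmonic maps $u_p:M^n\to S^1$ have bounded mass as $p\uparrow 2$, then they subconverge to the sum of the energy measure of a harmonic one-form and the weight of a stationary, rectifiable $(n-2)$-varifold. The varifold is supported on the limit of the singular sets and has density at least $2\pi$. We give a short proof of the full statement. The density bound comes from one blow-up, near a singular point of almost least density, and needs no prior $\epsilon$-regularity or strong compactness theorem. The harmonic form is obtained as a weak $L^2$ limit, with no Hodge decomposition and no Jacobian estimates.
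\end{abstract}

\maketitle

\section{Introduction}

The vortex $z\mapsto z/|z|$ has infinite Dirichlet energy on the unit disk, but for $p<2$ its $p$-energy is $\frac{2\pi}{2-p}$. Hardt and Lin \cite{HL2} showed that, as $p\uparrow 2$, finitely many such vortices account for the divergence of the energy of $p$-minimizing maps from a planar domain to the circle. This parallels the Ginzburg-Landau theory of Bethuel, Brezis, and H\'elein \cite{BBH}. In higher dimensions, critical points of the Ginzburg-Landau functionals concentrate along stationary varifolds of codimension two \cite{BBO}, and in 2018 Stern proved the following counterpart for $p$-harmonic maps.

\begin{thm}[{\cite[Theorem 1.1]{Ste}}]\label{main}
Let $(M^n,g)$ be a closed Riemannian manifold, $n\geq 2$. Suppose that $p_k\in(1,2)$ tends to $2$, and that $u_k\in W^{1,p_k}(M,S^1)$ are stationary $p_k$-harmonic maps for which the measures
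$$\mu_k:=(2-p_k)|du_k|^{p_k}dv_g$$
have uniformly bounded mass. Then there are a harmonic one-form $h$ and a stationary, rectifiable $(n-2)$-varifold $V$ such that, along a subsequence,
\begin{enumerate}
\item[(a)] $\mu_k\to\|V\|+|h|^2dv_g$ weakly in $C^0(M)^*$;
\item[(b)] $\Sing(u_k)\to\spt\|V\|$ in the Hausdorff sense;
\item[(c)] $\Theta_{n-2}(\|V\|,x)\geq 2\pi$ at every $x\in\spt\|V\|$.
\end{enumerate}
\end{thm}

When $V=0$, (b) means that the singular sets are eventually empty. The manifold is assumed to be oriented in \cite{Ste}, but we will not need this. Later work on the limit $p\uparrow 2$ includes the study of minimizers into targets with finite fundamental group \cite{BVV} and the $\Gamma$-convergence of the energies \cite{CLOO}. These results do not cover general stationary maps, and we know of no proof of Theorem \ref{main} other than the original one.

That proof has two main stages. The first is a sharp lower bound for the energy density at a singular point. It is obtained by taking tangent maps repeatedly, and rests on the $\epsilon$-regularity theorem of Toro and Wang \cite{TW} and the strong compactness theorem of Naber, Valtorta, and Veronelli \cite{NVV}. The second and longer stage separates the diffuse energy from the concentrated energy by means of the $L^p$ Hodge decomposition of $ju=u^*(d\theta)$. It requires $W^{-1,q}$ bounds for the distributional Jacobian, Green's function estimates, and gradient estimates for $p$-harmonic functions, all uniform in $p$. The theory of generalized varifolds of Ambrosio and Soner \cite{AS} then gives rectifiability.

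We keep this order of argument, but replace each stage by a shorter one.

For the first stage, we observe that it suffices to bound the \emph{infimum} of the density over the singular set, so we are free to choose where to blow up. Near an almost minimizing point, the map is almost homogeneous about all singular points at once. Near any singular point, there are small balls on which the average of the map has modulus at most $\frac12$. Rescaling such balls gives a weak limit which is nonconstant and homogeneous about each of its singular points, and such a map must be a straight vortex.

For the second stage, we write $\mu_k=|\gamma_k|^2dv_g$, where $\gamma_k$ is a multiple of $ju_k$, and let $h$ be the weak $L^2$ limit of $\gamma_k$. Since $p_k\to2$, the form $\gamma_k$ is $L^1$-close to a co-closed form, and also to a form that is closed off $\Sing(u_k)$. The harmonicity of $h$ and the absence of other diffuse energy then follow by integration by parts.

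Apart from textbook facts about Sobolev spaces and measures, we quote only two results: the interior gradient estimate for $p$-harmonic functions at a \emph{fixed} $p$ (Proposition \ref{reg}), and the tangent plane criterion for rectifiability (Proposition \ref{crit}). No result of \cite{Ste} is used. We do not recover Stern's quantitative estimates for $ju$, which he also uses for his companion theorems on compactness of the maps and on quantization in dimension two. Those theorems and his min-max construction are not treated here.

Several of the devices we combine are classical. The averaging in Lemma \ref{badball} goes back to Schoen and Uhlenbeck \cite{SU} and Brezis and Nirenberg \cite{BN}. Working near a point of almost least density is familiar from the regularity theory of varifolds \cite{All}, and the passage from several centers of homogeneity to translation invariance is the cone-splitting principle (see \cite{CN}). The computation (\ref{divcurl}) is an instance of the div-curl lemma of Murat and Tartar \cite{Mur}, and we use defect measures as in Lin \cite{Lin}. Lemma \ref{rect} is a special case of a result of \cite{AS} (see also \cite{ADHR}), which we reprove by the same blow-up idea. The covering argument in Lemma \ref{mulem} and the subtraction of the stress-energy tensor of $h$ are as in \cite{Ste}.

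\subsection{Outline of the Paper}
Section \ref{prelim} contains the definitions, the averaging lemma, and the monotonicity formula. The sharp density bound is proved in Section \ref{density}, where $p$ is fixed. In Section \ref{limit} we let $p\uparrow2$ and prove Theorem \ref{main}.

\section{Preliminaries: Liftings and Monotonicity}\label{prelim}

We write $B_r(x)$ for geodesic balls and $D_r(x)$ for Euclidean balls, with $D_r=D_r(0)$. The volume of the unit ball of $\R^m$ is $\omega_m$, with $\omega_0=1$. Vectors and one-forms are identified by the metric. In this section and the next, $p\in(1,2)$ is fixed.

\subsection{Circle-Valued $p$-Harmonic Maps and Their Singular Points}

For $u\in W^{1,p}(M,S^1)$, set $ju:=u^1du^2-u^2du^1$. Viewing $S^1\subset\mathbb{C}$, we have $du=iu\,ju$, so $|du|=|ju|$. If $u=e^{i\varphi}$ with $\varphi\in W^{1,p}$, then $ju=d\varphi$. The map $u$ is \emph{weakly $p$-harmonic} if
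\begin{equation}\label{weak}
\int_M|ju|^{p-2}\langle ju,d\psi\rangle=0
\end{equation}
for all $\psi\in C^1(M)$. It is \emph{stationary $p$-harmonic} if, in addition,
\begin{equation}\label{stat}
\int_M|ju|^p\Div X-p|ju|^{p-2}\langle ju\otimes ju,\nabla X\rangle=0
\end{equation}
for all smooth vector fields $X$. The singular set $\Sing(u)$ is the complement of the largest open set on which $u$ is $C^1$.

By (\ref{weak}), any local lifting $\varphi\in W^{1,p}$ of $u$ is a $p$-harmonic function, so the following classical estimate applies to it.

\begin{prop}[\cite{DiB}, \cite{Lew}, \cite{Tol}]\label{reg}
There are $\sigma\in(0,1)$ and $C<\infty$, depending only on $n$ and $p$, with the following property. If $g$ is a smooth metric on $D_2$ with $\|g_{ab}-\delta_{ab}\|_{C^2}\leq\frac1{2n}$, and $\varphi\in W^{1,p}(D_2)$ is a weak solution of $\Div_g(|d\varphi|_g^{p-2}d\varphi)=0$, then $\varphi\in C^{1,\sigma}(D_1)$ and
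$$\|d\varphi\|_{C^{0,\sigma}(D_1)}\leq C\|d\varphi\|_{L^p(D_2)}.$$
\end{prop}

(The estimate is often stated for bounded solutions. The form above follows from the local sup bound of \cite{Ser}, Poincar\'e's inequality, and the homogeneity of the equation.)

Thus a weakly $p$-harmonic map has no $W^{1,p}$ lifting in any neighborhood of a singular point. On a ball disjoint from $\Sing(u)$, it has a $C^1$ lifting. The failure of lifting can be detected by averages.

\begin{lem}\label{badball}
Let $u$ be weakly $p$-harmonic, let $x\in\Sing(u)$, and fix a coordinate chart containing $x$. For every $\tau>0$, there are $y\in D_\tau(x)$ and $s\in(0,\tau)$ such that the Euclidean average
$$u_s(y):=\frac1{\omega_ns^n}\int_{D_s(y)}u$$
satisfies $|u_s(y)|\leq\frac12$.
\end{lem}

\begin{proof}
Otherwise, for some small $\tau$, we have $|u_s|>\frac12$ on $D:=D_\tau(x)$ for all $s<\tau$. Since $u_s$ is Lipschitz, we can write $u_s=|u_s|e^{i\varphi_s}$ on $D$, where $|d\varphi_s|\leq2|du_s|$ and $\varphi_s$ has mean value in $[0,2\pi)$. As $s\to0$, we have $u_s\to u$ in $W^{1,p}(D)$, so $\varphi_s$ stays bounded in $W^{1,p}(D)$ by Poincar\'e's inequality. A subsequence converges weakly and almost everywhere to some $\varphi\in W^{1,p}(D)$. Then $u=e^{i\varphi}$ on $D$, contradicting $x\in\Sing(u)$.
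\end{proof}

\subsection{The Monotonicity Formula}

We need the standard monotonicity formula (see \cite{HL1}) in the following form.

\begin{lem}\label{mono}
There are constants $r_0,K>0$, depending only on $M$, with $r_0$ less than the injectivity radius, such that for every stationary $p$-harmonic $u\in W^{1,p}(M,S^1)$ and every $x\in M$, the quantity
$$\theta_p(u,x,r):=e^{Kr}r^{p-n}\int_{B_r(x)}|du|^p$$
is nondecreasing in $r\in(0,r_0)$. Moreover, with $\theta_p(u,x):=\lim_{r\to0}\theta_p(u,x,r)$ and $\rho:=\dist(x,\cdot)$, we have
\begin{equation}\label{pinch}
r^{p-n}\int_{B_r(x)}|\partial_\rho u|^p\leq\big(\theta_p(u,x,r)-\theta_p(u,x)\big)^{p/2}\,\theta_p(u,x,r)^{1-p/2}.
\end{equation}
\end{lem}

\begin{proof}
Let $E(r):=\int_{B_r(x)}|du|^p$, an absolutely continuous function of $r$. In (\ref{stat}), take $X=\phi(\rho)\rho\nabla\rho$ and let $\phi$ approximate the indicator function of $[0,r]$. Since $\nabla(\rho\nabla\rho)=I+O(\rho)$, we obtain for almost every $r$
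$$rE'(r)-(n-p)E(r)+KrE(r)\geq pr\int_{\partial B_r(x)}|du|^{p-2}|\partial_\rho u|^2,$$
with $K=K(M)$. Hence $\frac{d}{dr}\theta_p(u,x,r)\geq r^{p-n}\int_{\partial B_r(x)}|du|^{p-2}|\partial_\rho u|^2$, which proves monotonicity. Integrating, and using $p<n$, we get
$$r^{p-n}\int_{B_r(x)}|du|^{p-2}|\partial_\rho u|^2\leq\theta_p(u,x,r)-\theta_p(u,x).$$
Now (\ref{pinch}) follows from H\"older's inequality, because
$$|\partial_\rho u|^p=(|du|^{p-2}|\partial_\rho u|^2)^{p/2}(|du|^p)^{1-p/2}.\qedhere$$
\end{proof}

\section{The Sharp Density Bound by a Single Blow-Up}\label{density}

The following is Proposition 3.1 of \cite{Ste}. In the proof given here, even the positivity of the density is an outcome of the argument.

\begin{prop}\label{sharp}
If $u\in W^{1,p}(M,S^1)$ is stationary $p$-harmonic and $x\in\Sing(u)$, then
$$(2-p)\,\theta_p(u,x)\geq2\pi c(n,p),$$
where $c(2,p):=1$ and $c(n,p):=\int_{D_1^{n-2}}(1-|y|^2)^{1-p/2}dy$ for $n>2$.
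\end{prop}

\begin{proof}
Let $m:=\inf\{\theta_p(u,x)\mid x\in\Sing(u)\}\in[0,\infty)$. We must show that $(2-p)m\geq2\pi c(n,p)$.

\smallskip
\emph{Step 1: Choice of centers and scales.}
Choose $x_k\in\Sing(u)$ and $r_k\in(0,r_0)$ with $\theta_p(u,x_k,r_k)<m+\frac1k$. We may assume that the points $x_k$ converge, and we work in normal coordinates centered at their limit. The set
$$U_k:=\{x\mid\theta_p(u,x,r_k)<m+\tfrac1k\}$$
is an open neighborhood of $x_k$. So Lemma \ref{badball} provides $y_k$ and $s_k$ with
$$|y_k-x_k|<\tfrac1k,\qquad ks_k<r_k,\qquad D_{ks_k}(y_k)\subset U_k,\qquad|u_{s_k}(y_k)|\leq\tfrac12.$$
By monotonicity and the definition of $m$, for all $x\in D_{ks_k}(y_k)$ and $r<ks_k$ we have
\begin{equation}\label{upper}
\theta_p(u,x,r)\leq m+\tfrac1k,
\end{equation}
and
\begin{equation}\label{gap}
\theta_p(u,x,r)-\theta_p(u,x)\leq\tfrac1k\quad\text{if also }x\in\Sing(u).
\end{equation}

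\smallskip
\emph{Step 2: The limit map.}
The maps $v_k(x):=u(y_k+s_kx)$ are weakly $p$-harmonic on $D_k$ for rescaled metrics $g_k$, which converge in $C^\infty_{loc}(\R^n)$ to the Euclidean metric. By (\ref{upper}), a subsequence converges weakly in $W^{1,p}_{loc}$ and almost everywhere to a map $v:\R^n\to S^1$. Passing to a further subsequence, we may assume that the sets $\Sing(v_k)$ converge locally to a closed, possibly empty, set $Z$. That is, each point of $Z$ is a limit of points $a_k\in\Sing(v_k)$, and each compact subset of $\R^n\setminus Z$ misses $\Sing(v_k)$ for large $k$. We claim that
\begin{enumerate}
\item[(i)] $v$ is not constant;
\item[(ii)] $\int_{D_R(a)}|dv|^p\leq mR^{n-p}$ for all $a\in\R^n$ and $R>0$;
\item[(iii)] for each $a\in Z$, we have $(x-a)\cdot\nabla v=0$ almost everywhere;
\item[(iv)] $v$ is $C^1$ and weakly $p$-harmonic on $\R^n\setminus Z$.
\end{enumerate}
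Indeed, (i) holds because $|v|=1$ while the average of $v$ over $D_1$ has modulus at most $\frac12$. Property (ii) follows from (\ref{upper}) by lower semicontinuity. For (iii), take $a_k\in\Sing(v_k)$ tending to $a$, and let $\rho_k$ be the $g_k$-distance to $a_k$. By (\ref{pinch}), (\ref{upper}), and (\ref{gap}), we have $dv_k(\rho_k\nabla\rho_k)\to0$ in $L^p_{loc}$, while $\rho_k\nabla\rho_k\to x-a$ locally uniformly. Finally, Proposition \ref{reg}, applied to local liftings of $v_k$, and the Arzel\`a-Ascoli theorem give $v_k\to v$ in $C^1_{loc}(\R^n\setminus Z)$, which implies (iv).

\smallskip
\emph{Step 3: The limit is a vortex.}
If $Z$ were empty, then $v$ would lift to a $p$-harmonic function on $\R^n$. Proposition \ref{reg} and (ii) would give
$$\sup_{D_R}|dv|^p\leq CR^{-n}\int_{D_{2R}}|dv|^p\leq C'mR^{-p}\to0\quad\text{as }R\to\infty,$$
contradicting (i). So after a translation we may assume that $0\in Z$.

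Let $L$ be the linear span of $Z$, write $x=(y,z)\in L\times L^\perp$, and set $\ell:=\dim L^\perp$. Subtracting the identities (iii) at $0$ and at $a$ shows that $a\cdot\nabla v=0$ for all $a\in Z$. Hence $v$ is independent of $y$, and $z\cdot\nabla v=0$. If $\ell\leq1$, then $dv=0$ almost everywhere, contradicting (i). Therefore $\ell\geq2$, and since $Z\subset L$, (iv) gives
$$v(y,z)=w(z/|z|)\quad\text{for some }w\in C^1(S^{\ell-1},S^1).$$

Suppose that $w$ has a continuous lifting. Then $v=e^{i\varphi}$ off $L$, where $\varphi$ is a $C^1$ function of $z/|z|$. Test (\ref{weak}) with $\chi\varphi$, where $\chi\in C_c^\infty(\R^n\setminus L)$ is a nonnegative function of $y$ and $|z|$. Since $\langle d\chi,d\varphi\rangle=0$, we get $\int\chi|d\varphi|^p=0$ for every such $\chi$, again contradicting (i).

So $w$ has no lifting, which means that $\ell=2$ and $\deg w\neq0$. Then $\int_{S^1}|w'|\geq2\pi$, and so $\int_{S^1}|w'|^p\geq2\pi$ by Jensen's inequality. By (ii),
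$$m\geq\int_{D_1}|dv|^p\geq\int_{D_1^{n-2}}\int_0^{\sqrt{1-|y|^2}}2\pi t^{1-p}\,dt\,dy=\frac{2\pi c(n,p)}{2-p}.\qedhere$$
\end{proof}

\section{The Limit of the Energy Measures}\label{limit}

\subsection{A Rectifiability Lemma}

For a Radon measure $\nu$ on $M$, we write
$$\Theta_{n-2}(\nu,x):=\lim_{r\to0}\frac{\nu(B_r(x))}{\omega_{n-2}r^{n-2}}$$
when the limit exists. A rectifiable varifold $V$ is determined by its weight $\|V\|=\vartheta\,\mathcal{H}^d\lfloor E$, where $E$ is countably $d$-rectifiable. It is stationary if $\int\langle\Pi_x,\nabla X\rangle\,d\|V\|=0$ for all smooth vector fields $X$, where $\Pi_x$ is the orthogonal projection onto the approximate tangent plane at $x$. We recall the tangent plane criterion.

\begin{prop}[{\cite[Theorem 11.8]{Sim}}]\label{crit}
Let $\nu$ be a Radon measure on $\R^n$. Suppose that for $\nu$-almost every $x$ there are a $d$-plane $P_x$ and $\vartheta(x)\in(0,\infty)$ such that $r^{-d}\nu(x+r\,\cdot)\to\vartheta(x)\mathcal{H}^d\lfloor P_x$ weakly as $r\to0$. Then $\nu=\vartheta\,\mathcal{H}^d\lfloor E$ for a countably $d$-rectifiable set $E$, with approximate tangent planes $P_x$.
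\end{prop}

The criterion is local, and the existence of such blow-up limits does not depend on the chart, so it applies on $M$ as well.

\begin{lem}\label{rect}
Let $\nu$ be a Radon measure on $M$ such that $\Theta_{n-2}(\nu,x)$ exists and lies in $(0,\infty)$ for $\nu$-almost every $x$. Let $A$ be a bounded Borel field of symmetric endomorphisms of $TM$ with $A\leq I$, $\tr A=n-2$, and
\begin{equation}\label{divfree}
\int_M\langle A,\nabla X\rangle\,d\nu=0\quad\text{for all smooth vector fields }X.
\end{equation}
Then $\nu$ is the weight of a stationary, rectifiable $(n-2)$-varifold.
\end{lem}

\begin{proof}
If $n=2$, then $\nu$ is atomic and there is nothing to prove, so let $n>2$. For $\nu$-almost every $x$, we have $\Theta:=\Theta_{n-2}(\nu,x)\in(0,\infty)$ and, by the Besicovitch differentiation theorem in charts,
$$\int_{B_r(x)}|A-A(x)|\,d\nu=o(r^{n-2}).$$
Fix such a point and use normal coordinates centered there. The measures $r^{2-n}\nu(r\,\cdot)$ are locally bounded as $r\to0$, and any subsequential limit $\nu_0$ satisfies $\nu_0(D_R)=\Theta\omega_{n-2}R^{n-2}$ for all $R>0$.

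For $f\in C_c^\infty(\R^n)$ and $e\in\R^n$, take $X(\xi)=rf(\xi/r)e$ in (\ref{divfree}), divide by $r^{n-2}$, and pass to the limit. This gives $\int df(A(x)e)\,d\nu_0=0$. So $\nu_0$ is invariant under translations along the image $P$ of $A(x)$. In other words, $\nu_0=(\mathcal{H}^d\lfloor P)\times\lambda$, where $d=\dim P$ and $\lambda\neq0$ is a Radon measure on $P^\perp$. Therefore
\begin{equation}\label{slices}
\Theta\omega_{n-2}R^{n-2}=\omega_dR^d\int_{\{|z|<R\}}\Big(1-\frac{|z|^2}{R^2}\Big)^{d/2}d\lambda(z)\quad\text{for all }R>0.
\end{equation}
Letting $R\to\infty$ shows that $d\leq n-2$. But the $d$ nonzero eigenvalues of $A(x)$ are at most $1$ and add up to $n-2$. Hence $d=n-2$, and $A(x)$ is the orthogonal projection onto $P$. Now divide (\ref{slices}) by $R^{n-2}$ and let $R\to0$ and $R\to\infty$, to find $\lambda(\{0\})=\Theta=\lambda(P^\perp)$.

Thus every limit $\nu_0$ equals $\Theta\,\mathcal{H}^{n-2}\lfloor P$. By Proposition \ref{crit}, $\nu$ is the weight of a rectifiable varifold with $\Pi_x=A(x)$ almost everywhere, and (\ref{divfree}) says that this varifold is stationary.
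\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $u_k$ and $\mu_k$ be as in the theorem, and define the one-forms
$$\gamma_k:=(2-p_k)^{1/2}|ju_k|^{p_k/2-1}ju_k,\qquad\text{so that}\qquad\mu_k=|\gamma_k|^2dv_g.$$
These are bounded in $L^2(M)$. Passing to a subsequence, we may assume that $\gamma_k\rightharpoonup h$ weakly in $L^2$, that $\mu_k\to\mu$ weakly as measures, and that $\Sing(u_k)$ converges in the Hausdorff sense to a compact, possibly empty, set $\Sigma$. Let $\mathcal{N}_r$ denote the $r$-neighborhood of $\Sigma$.

\begin{lem}\label{mulem}
The density $\Theta_{n-2}(\mu,x)$ exists and is finite for every $x\in M$, and it is at least $2\pi$ for $x\in\Sigma$. Moreover, $\Vol(\mathcal{N}_r)\leq Cr^2$ for all small $r$, with $C$ independent of $r$.
\end{lem}

\begin{proof}
If $x_k\to x$, then for the radii $r<r_0$ with $\mu(\partial B_r(x))=0$, that is, for all but countably many, we have
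$$(2-p_k)\theta_{p_k}(u_k,x_k,r)\to e^{Kr}r^{2-n}\mu(B_r(x)).$$
The right-hand side is left-continuous in $r$, so by Lemma \ref{mono} it is nondecreasing on $(0,r_0)$. This gives the first assertion. If $x\in\Sigma$, we can take $x_k\in\Sing(u_k)$. Since $c(n,p_k)\to\omega_{n-2}$, Proposition \ref{sharp} then gives
$$\mu(B_r(x))\geq2\pi\omega_{n-2}e^{-Kr}r^{n-2}\quad\text{for all }r\in(0,r_0),$$
and in particular $\Theta_{n-2}(\mu,x)\geq2\pi$.

Finally, take a maximal $r$-separated subset of $\Sigma$. The balls of radius $r/2$ about its points are disjoint, so by the last inequality there are at most $Cr^{2-n}$ points. The concentric balls of radius $2r$ cover $\mathcal{N}_r$, and the volume bound follows.
\end{proof}

We can now identify the diffuse part of $\mu$.

\begin{lem}\label{diffuse}
The form $h$ is smooth and harmonic on $M$, and $\mu=|h|^2dv_g$ on $M\setminus\Sigma$.
\end{lem}

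\begin{proof}
Set $\epsilon_k:=\frac2{p_k}-1$, which tends to $0$, and consider the forms
\begin{align*}
\alpha_k&:=|\gamma_k|^{\epsilon_k}\gamma_k=(2-p_k)^{1/p_k}ju_k,\\
\beta_k&:=|\gamma_k|^{-\epsilon_k}\gamma_k=(2-p_k)^{1-1/p_k}|ju_k|^{p_k-2}ju_k,
\end{align*}
both taken to be zero where $ju_k=0$. Then $\langle\alpha_k,\beta_k\rangle=|\gamma_k|^2$. The form $\alpha_k$ is locally exact off $\Sing(u_k)$, and $d^*\beta_k=0$ on $M$ by (\ref{weak}). Since
$$\sup_{t\geq0}\frac{|t^{1\pm\epsilon}-t|}{1+t^2}\to0\quad\text{as }\epsilon\to0,$$
both $\alpha_k-\gamma_k$ and $\beta_k-\gamma_k$ tend to zero in $L^1(M)$. Also $|\alpha_k|^{p_k}=|\gamma_k|^2$ and $|\beta_k|\leq1+|\gamma_k|$. It follows that
$$\alpha_k\rightharpoonup h\ \text{ in }L^q\text{ for every }q\in(1,2),\qquad\beta_k\rightharpoonup h\ \text{ in }L^2.$$
In particular, $d^*h=0$ on $M$ and $dh=0$ on $M\setminus\Sigma$, in the sense of distributions.

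To see that $dh=0$ across $\Sigma$, take Lipschitz functions $\chi_r:M\to[0,1]$ which vanish on $\mathcal{N}_{r/2}$, equal $1$ off $\mathcal{N}_r$, and satisfy $|d\chi_r|\leq2/r$. For a smooth two-form $\zeta$ we have $\int\langle h,d^*(\chi_r\zeta)\rangle=0$. So by Lemma \ref{mulem},
$$\Big|\int_M\chi_r\langle h,d^*\zeta\rangle\Big|\leq\frac{C_\zeta}r\Vol(\mathcal{N}_r)^{1/2}\|h\|_{L^2(\mathcal{N}_r)}\leq C_\zeta'\|h\|_{L^2(\mathcal{N}_r)}.$$
Since $\Vol(\mathcal{N}_r)\to0$, letting $r\to0$ gives $\int\langle h,d^*\zeta\rangle=0$. Thus $h$ is weakly closed and co-closed on $M$, and so it is smooth and harmonic by Weyl's lemma.

Now let $B$ be a small geodesic ball whose closure misses $\Sigma$. For large $k$, we have $\alpha_k=d\psi_k$ on $B$, where $\psi_k$ is $C^1$ and has mean zero. The functions $\psi_k$ are bounded in $W^{1,q}(B)$ for a fixed $q\in(\frac{2n}{n+2},2)$. By Rellich's theorem, a subsequence converges strongly in $L^2(B)$ to a function $\psi$ with $d\psi=h$. For $\eta\in C_c^\infty(B)$, the equations $d^*\beta_k=0$ and $d^*h=0$ give
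\begin{equation}\label{divcurl}
\begin{split}
\int\eta\,d\mu_k=\int\eta\langle d\psi_k,\beta_k\rangle&=-\int\psi_k\langle d\eta,\beta_k\rangle\\
&\to-\int\psi\langle d\eta,h\rangle=\int\eta|h|^2.
\end{split}
\end{equation}
Hence $\mu=|h|^2dv_g$ on $B$.
\end{proof}

It remains to study the defect measure
$$\nu:=\mu-|h|^2dv_g=\lim_{k\to\infty}|\gamma_k-h|^2dv_g\geq0,$$
where the second equality holds because $\gamma_k\rightharpoonup h$ in $L^2$. By Lemma \ref{diffuse}, $\nu$ vanishes off $\Sigma$. Since $h$ is bounded, $\nu$ has the same $(n-2)$-density as $\mu$ at every point. So Lemma \ref{mulem} gives
\begin{equation}\label{nuprops}
\spt\nu=\Sigma,\qquad2\pi\leq\Theta_{n-2}(\nu,x)<\infty\quad\text{for all }x\in\Sigma.
\end{equation}

Along a further subsequence, the tensor-valued measures $(\gamma_k-h)\otimes(\gamma_k-h)\,dv_g$ converge weakly. The limit is symmetric and nonnegative with trace $\nu$, so it has the form $Q\nu$ with $Q\geq0$ and $\tr Q=1$. The cross terms vanish in the limit, and therefore
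$$\gamma_k\otimes\gamma_k\,dv_g\to h\otimes h\,dv_g+Q\nu.$$
Multiplied by $2-p_k$, the stationarity condition (\ref{stat}) reads
$$\int_M\big\langle|\gamma_k|^2I-p_k\gamma_k\otimes\gamma_k,\nabla X\big\rangle\,dv_g=0.$$
Letting $k\to\infty$, we obtain
$$\int_M\big\langle|h|^2I-2h\otimes h,\nabla X\big\rangle\,dv_g+\int_M\langle I-2Q,\nabla X\rangle\,d\nu=0.$$
The first integral vanishes, because $dh=0$ and $d^*h=0$ imply
$$\nabla^a(|h|^2g_{ab}-2h_ah_b)=2h^a(\nabla_bh_a-\nabla_ah_b)-2(\nabla^ah_a)h_b=0.$$
Thus $A:=I-2Q$ satisfies (\ref{divfree}), with $-I\leq A\leq I$ and $\tr A=n-2$. By (\ref{nuprops}) and Lemma \ref{rect}, we have $\nu=\|V\|$ for a stationary, rectifiable $(n-2)$-varifold $V$. Statement (a) is now the definition of $\nu$, and (b) and (c) are contained in (\ref{nuprops}). This proves Theorem \ref{main}. \qed

\begin{remark}
The proof identifies $h$ as the weak limit of $(2-p_k)^{1/p_k}ju_k$. In particular, $h=0$ whenever $du_k$ is bounded in $L^1(M)$.
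\end{remark}

\end{document}
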